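\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pO}{\partial\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iT}{\int_0^T\!\!\int_\Omega}
\newcommand{\iI}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ue}{u_\eps}
\newcommand{\ve}{v_\eps}
\newcommand{\We}{W_\eps}
\newcommand{\Aeps}{A_\eps}
\newcommand{\Beps}{B_\eps}
\newcommand{\se}{\sigma_\eps}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}
\title{Global generalized solutions to the Keller-Segel system\\ with logarithmic sensitivity: A short proof}
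\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This note deals with the no-flux initial-boundary value problem for
\[
 \left\{\begin{array}{l}
 u_t=\Delta u-\chi\na\cdot(\frac uv\na v),\\[1mm]
 v_t=\Delta v-v+u,
 \end{array}\right.
\]
with $\chi>0$, in a smoothly bounded domain $\Omega\subset\R^n$. Lankeit and Winkler have shown that
mass-conserving global generalized solutions exist for large nonradial data if $n=2$, if $n=3$ and $\chi<\sqrt8$,
or if $n\ge4$ and $\chi<\frac n{n-2}$.

\smallskip\noindent
A short proof of this theorem is given, with hypotheses and solution concept unchanged. Its main observation is that
the basic dissipation estimate for $\io u^pv^q$ holds with a constant independent of the exponents. Letting
$p\searrow0$ then shows that the indicator function of $\{u>0\}$ has vanishing spatial gradient. This settles the
positivity of $u$, both in $\Omega$ and on $\pO$, for which the original proof needs four lemmata and an appendix.

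\smallskip\noindent
{\bf Math Subject Classification (2020):} 35K55, 35D99, 92C17
\end{abstract}

\section{Introduction}
Cells which respond to relative changes in the concentration of a signal that they produce themselves are commonly
described by the problem
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=\Delta u-\chi\na\cdot\Big(\dfrac uv\na v\Big),\qquad & x\in\Omega,\ t>0,\\[2mm]
 v_t=\Delta v-v+u, & x\in\Omega,\ t>0,\\[1mm]
 \frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0, & x\in\pO,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\quad v(x,0)=v_0(x),\qquad & x\in\Omega.
 \end{array}\right.
\end{equation}
Throughout this note, $\chi>0$, $n\ge2$, and $\Omega\subset\R^n$ is a bounded domain with smooth boundary.
The initial data are such that
\begin{equation}\label{init}
 0\le u_0\in C^0(\bom),\quad u_0\not\equiv0,\qquad\text{and}\qquad
 v_0\in W^{1,\infty}(\Omega),\quad c_0:=\min_{\bom}v_0>0.
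\end{equation}

What is known about \eqref{0} depends on the size of $\chi$. Solutions are global, classical and bounded if
$\chi<\sqrt{2/n}$ (\cite{win_MMAS}, \cite{fujie}). Global weak solutions exist if $\chi<\sqrt{(n+2)/(3n-4)}$
(\cite{win_MMAS}), and radial solutions of a weaker type if $\chi<\sqrt{n/(n-2)}$ (\cite{stiwi}). On the other hand,
the parabolic-elliptic counterpart of \eqref{0} admits blow-up if $n\ge3$ and $\chi>\frac{2n}{n-2}$
(\cite{nagai_senba}).

Lankeit and Winkler (\cite{LW}) reached a wider range of $\chi$ by asking only for a variational inequality for
$u^pv^q$, the weak form of the second equation, and a bound on the mass. Black (\cite{black}) carried their approach
over to the parabolic-elliptic system. Zhigun (\cite{zhigun}) covered all $\chi>0$ by means of negative exponents, at
the price of allowing an additional measure in the second equation and of requiring $u_0>0$ a.e. Fuest
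(\cite[Section 6]{fuest}) gave another construction of generalized solutions to \eqref{0}, within a different
framework. It rests on a theorem on the strong convergence of truncated gradients in the heat equation with $L^1$
data, which is established in the first part of that paper.

\medskip\noindent
{\bf Main results.}\quad
Our aim is a short and self-contained proof of \cite[Theorem 1.1]{LW}, which reads as follows.

\begin{theo}\label{main}
Assume \eqref{init}, and suppose that
\begin{equation}\label{chi}
 n=2,\qquad\text{or}\qquad n=3\ \text{ and }\ \chi<\sqrt8,\qquad\text{or}\qquad n\ge4\ \text{ and }\ \chi<\frac n{n-2}.
\end{equation}
Then \eqref{0} has a global generalized solution $(u,v)$ as specified in Definition \ref{def_sol}. Its first
component belongs to $L^1_{loc}(\bom\times[0,\infty))$ and fulfills
\begin{equation}\label{mass}
 \io u(\cdot,t)=\io u_0\qquad\text{for a.e.\ }t>0.
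\end{equation}
\end{theo}

\noindent
{\bf Plan of the paper.}\quad
Section \ref{s2} recalls the solution concept, and Section \ref{s3} provides approximate solutions. The identity for
$u^pv^q$ in Section \ref{s4}, on which the concept is built, goes back to \cite{win_MMAS} and \cite{LW}, and the
interpolation in Section \ref{s5} is that of \cite{LW}. Both are proved here in full. The limit is taken in
Section \ref{s6}, and weak convergence of the gradients is all that is needed there.

The new step concerns the requirement that $u$ be positive a.e.\ in $\Omega\times(0,\infty)$ and on
$\pO\times(0,\infty)$. In \cite[Lemmata 8.3--8.6 and Appendix]{LW}, this is derived from a bound for $\ln u$. Since
$\io\ln u_0$ may be infinite, that bound involves a short-time $L^\infty$ estimate uniform in the approximation, a
logarithmic Poincar\'e inequality, its extension to nonconvex domains, a Riccati-type comparison and a second entropy
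functional. None of these is used below. We note instead that the estimate for $u^pv^q$, which is needed anyway, is
uniform in $(p,q)$ and therefore implies
\[
 \iT|\na u^{\frac p2}|^2\to0\qquad\text{as }p\searrow0.
\]
Since $u^{\frac p2}$ tends to the indicator function of $\{u>0\}$, this function is constant in space, and by
\eqref{mass} it equals $1$. The convergence takes place in $L^2((0,T);W^{1,2}(\Omega))$, so that the boundary is covered as
well (Lemma \ref{lem_pos}). The reasoning is akin to proofs of the strong maximum principle based on
$\ln(1+\frac u\delta)$ (\cite{brezis_ponce}), but we are not aware of an earlier use of it for \eqref{0}.

Three smaller changes shorten the remainder. Following the treatment of negative exponents in \cite{zhigun}, we apply
the Aubin-Lions lemma to $u^pv^q$ itself, which makes the separate testing procedures of
\cite[Sections 6 and 7]{LW} unnecessary. Two explicit choices of $(p,q)$ replace the minimization in
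\cite[Lemma 5.1]{LW}, and Fatou's lemma replaces the strong convergence of $u^{p+1}v^{q-1}$. All numbers of statements
in \cite{LW} refer to the arXiv version.

\section{The solution concept}\label{s2}
We write $\Omega_T:=\Omega\times(0,T)$, and read $\frac n{n-2}$ as $\infty$ if $n=2$. Given $p,q\in(0,1)$ and
$\sigma\ge0$, we let
\begin{equation}\label{abc}
\begin{gathered}
 \alpha(\sigma):=\frac{4q(1-p-q)-p(1-p)^2\sigma^2}{pq(1-q+p\sigma)},\\[1mm]
 \beta(\sigma):=\frac{4(1-q+p\sigma)}q,\qquad
 \gamma(\sigma):=\frac{2q+(1-p)\sigma}{2(1-q+p\sigma)},
\end{gathered}
\end{equation}
and introduce the quadratic form
\[
 Q_\sigma(\xi,\eta):=\alpha(\sigma)|\xi|^2+\beta(\sigma)|\eta-\gamma(\sigma)\xi|^2,\qquad\xi,\eta\in\R^n.
\]
To a pair of functions $(u,v)$ we assign
\begin{equation}\label{WAB}
 W:=u^{\frac p2}v^{\frac q2},\qquad A:=v^{\frac q2}\na u^{\frac p2},\qquad B:=u^{\frac p2}\na v^{\frac q2}.
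\end{equation}
In this notation, Definitions 2.1, 2.3 and 2.4 of \cite{LW} take the following form.

\begin{defi}\label{def_super}
Let $p,q\in(0,1)$. A pair $(u,v)$ of measurable functions on $\Omega\times(0,\infty)$ is a
{\em global weak $(p,q)$-supersolution} if the following three conditions are met.
\begin{itemize}
\item[(i)] $u^pv^q$ and $u^{p+1}v^{q-1}$ lie in $L^1_{loc}(\bom\times[0,\infty))$, $\na u^{\frac p2}$ and
$\na v^{\frac q2}$ lie in $L^1_{loc}(\Omega\times(0,\infty))$, and $A$ and $B$ lie in $L^2_{loc}(\bom\times[0,\infty))$.
\item[(ii)] $u>0$ and $v>0$ a.e.\ in $\Omega\times(0,\infty)$. Moreover, $u^pv^q>0$ a.e.\ on $\pO\times(0,\infty)$, in
the sense that the trace of $W$ is positive a.e.
\item[(iii)] Whenever $0\le\varphi\in C_0^\infty(\bom\times[0,\infty))$ satisfies $\frac{\partial\varphi}{\partial\nu}=0$
on $\pO\times(0,\infty)$, we have
\begin{align}
 -\iI W^2\varphi_t-\io u_0^pv_0^q\varphi(\cdot,0)
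 &\ge\iI\Big\{Q_\chi(A,B)+qu^{p+1}v^{q-1}-qW^2\Big\}\varphi\nonumber\\
 &\quad+\Big(1-\frac{p\chi}q\Big)\iI W^2\Delta\varphi-\frac{2p\chi}q\iI WA\cdot\na\varphi.\label{super}
\end{align}
\end{itemize}
\end{defi}

\begin{defi}\label{def_sol}
Nonnegative functions $u\in L^1_{loc}(\bom\times[0,\infty))$ and $v\in L^1_{loc}([0,\infty);W^{1,1}(\Omega))$ form a
{\em global generalized solution} of \eqref{0} if $(u,v)$ is a global weak $(p,q)$-supersolution for some
$p,q\in(0,1)$, if $\io u(\cdot,t)\le\io u_0$ for a.e.\ $t>0$, and if
\begin{equation}\label{weakv}
 -\iI v\varphi_t-\io v_0\varphi(\cdot,0)=-\iI\na v\cdot\na\varphi+\iI(u-v)\varphi
\end{equation}
for every $\varphi\in C_0^\infty(\bom\times[0,\infty))$.
\end{defi}

Smooth generalized solutions are classical (\cite[Lemma 2.5]{LW}). This motivates the concept, but plays no role in
what follows.

\section{Approximation by cutting off the taxis term}\label{s3}
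We fix $\theta\in C^\infty(\R;[0,1])$ with $\theta\equiv1$ on $(-\infty,1]$ and $\theta\equiv0$ on $[2,\infty)$. For
$\eps\in(0,1)$, we study
\begin{equation}\label{0eps}
 \left\{\begin{array}{l}
 u_{\eps t}=\Delta\ue-\na\cdot\Big(\se\dfrac{\ue}{\ve}\na\ve\Big),\qquad\text{where }\se:=\chi\theta(\eps\ue)\in[0,\chi],\\[3mm]
 v_{\eps t}=\Delta\ve-\ve+\ue,
 \end{array}\right.
\end{equation}
under the boundary and initial conditions from \eqref{0}. The second equation is left untouched on purpose: with the
source $\frac{\ue}{1+\eps\ue}$ used in the arXiv version of \cite{LW}, the estimate \eqref{est} below would control only
$\frac{\ue^{p+1}\ve^{q-1}}{1+\eps\ue}$. Regularizing the flux is a familiar device. As far as we recall, the journal
version of \cite{LW} does so through the factor $\frac1{1+\eps\ue}$, and a cut-off like the one above can be found
e.g.\ in \cite{yan_li}.

Two standard facts will be used. The first is local existence (\cite[Lemma 3.1]{BBTW}): if
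$S\in C^\infty([0,\infty)\times\R^2)$, then the Neumann problem for
\[
 u_t=\Delta u-\na\cdot\big(uS(t,u,v)\na v\big),\qquad v_t=\Delta v-v+u,
\]
with data as in \eqref{init} has a nonnegative solution in
$(C^0(\bom\times[0,T_{max}))\cap C^{2,1}(\bom\times(0,T_{max})))^2$, where either $T_{max}=\infty$ or
$\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,n+1}(\Omega)}$ is unbounded as $t\nearrow T_{max}$.

The second concerns the Neumann heat semigroup (\cite[Lemma 1.3]{win_JDE}): for $i\in\{0,1\}$ and $1\le l\le k<\infty$,
\[
 \|\na^ie^{t\Delta}f\|_{L^k(\Omega)}\le C\big(1+t^{-\frac i2-\frac n2(\frac1l-\frac1k)}\big)\|f\|_{L^l(\Omega)}
 \quad\text{and}\quad\|e^{t\Delta}v_0\|_{W^{1,k}(\Omega)}\le C\qquad\text{for all }t>0.
\]
Inserting this into $v(\cdot,t)=e^{t(\Delta-1)}v_0+\int_0^te^{(t-\tau)(\Delta-1)}u(\cdot,\tau)\,d\tau$ gives
\begin{equation}\label{duhamel}
 \|\na^iv(\cdot,t)\|_{L^k(\Omega)}\le C\Big(1+\sup_{\tau\in(0,t)}\|u(\cdot,\tau)\|_{L^l(\Omega)}\Big)
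 \qquad\text{if }\ i+n\Big(\frac1l-\frac1k\Big)<2,
\end{equation}
with $C$ depending on $\Omega$, $v_0$, $k$ and $l$ only.

\begin{lem}\label{lem_approx}
For each $\eps\in(0,1)$, \eqref{0eps} has a global classical solution, and for all $t>0$ we have
\begin{equation}\label{basic}
 \ue(\cdot,t)>0\quad\text{and}\quad\ve(\cdot,t)\ge c_0e^{-t}\quad\text{in }\bom,\qquad\io\ue(\cdot,t)=\io u_0.
\end{equation}
If $1\le r<\frac n{n-2}$ and $1\le s<\frac n{n-1}$, then moreover
\begin{equation}\label{vbound}
 \sup_{\eps\in(0,1)}\ \sup_{t>0}\Big\{\|\ve(\cdot,t)\|_{L^r(\Omega)}+\|\na\ve(\cdot,t)\|_{L^s(\Omega)}\Big\}<\infty.
\end{equation}
\end{lem}

\begin{proof}
Take $h\in C^\infty(\R)$ with $h(y)=\frac1y$ for $y\ge c_0$, and let $(\ue,\ve)$ be the local solution belonging to
$S(t,u,v):=\chi\theta(\eps u)e^th(e^tv)$. As $\ue\ge0$, comparison yields $\ve\ge c_0e^{-t}$, so that $(\ue,\ve)$ solves
\eqref{0eps}. With $M:=\max\{\|u_0\|_{L^\infty(\Omega)},\frac2\eps\}$ we have $\se=0$ wherever $\ue>M$, and hence
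\[
 \frac d{dt}\io(\ue-M)_+^2=-2\int_{\{\ue>M\}}|\na\ue|^2\le0.
\]
Thus $\ue\le M$, and \eqref{duhamel} with $k=l=n+1$ shows that $T_{max}=\infty$. Integration of the first equation
gives the mass identity. Read as a linear equation for $\ue$, this equation has locally bounded coefficients in
$\bom\times(0,\infty)$, so that $\ue>0$ there by the strong maximum principle and Hopf's lemma. Finally,
\eqref{vbound} is \eqref{duhamel} with $l=1$.
\end{proof}

\section{An estimate which is uniform in the exponents}\label{s4}
Let $\We$, $\Aeps$ and $\Beps$ be formed from $(\ue,\ve)$ as in \eqref{WAB}, so that $\na\We=\Aeps+\Beps$. The cut-off
does not complicate the following computation, because $\se$ is never differentiated.

\begin{lem}\label{lem_id}
Let $p,q,\eps\in(0,1)$. Then in $\Omega\times(0,\infty)$,
\begin{equation}\label{id}
 \partial_t\We^2=\na\cdot F_\eps+Q_{\se}(\Aeps,\Beps)+q\ue^{p+1}\ve^{q-1}-q\We^2,
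\end{equation}
where $F_\eps:=2\We\big\{\Aeps+(1-\frac{p\se}q)\Beps\big\}$ satisfies $F_\eps\cdot\nu=0$ on $\pO\times(0,\infty)$.
\end{lem}

\begin{proof}
We drop the index $\eps$ and put $w:=W^2$, $a:=\na\ln u$ and $b:=\na\ln v$. By \eqref{0eps},
\[
 w_t=p\,\frac wu\,\na\cdot\big(u(a-\sigma b)\big)+q\,\frac wv\,\na\cdot(vb)+qu^{p+1}v^{q-1}-qw.
\]
Since $\na\frac wu=\frac wu((p-1)a+qb)$ and $\na\frac wv=\frac wv(pa+(q-1)b)$, the first two terms on the right add up to
\[
 \na\cdot\big(pw(a-\sigma b)+qwb\big)+w\Big\{p(1-p)|a|^2-p\big(2q+(1-p)\sigma\big)a\cdot b+q(1-q+p\sigma)|b|^2\Big\}.
\]
Now $Wa=\frac2pA$ and $Wb=\frac2qB$. The field under the divergence therefore is $F$, and the remaining part equals
$\frac{4(1-p)}p|A|^2-2\beta\gamma A\cdot B+\beta|B|^2$. This is $Q_\sigma(A,B)$, because the identity
\[
 4(1-p)q(1-q+p\sigma)-p\big(2q+(1-p)\sigma\big)^2=4q(1-p-q)-p(1-p)^2\sigma^2
\]
says that $\frac{4(1-p)}p-\beta\gamma^2=\alpha$. The boundary conditions give $F\cdot\nu=0$.
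\end{proof}

We call $(p,q)\in(0,1)^2$ {\em admissible} if $\alpha(\chi)>0$, that is, if
\begin{equation}\label{adm}
 4q(1-p-q)>p(1-p)^2\chi^2.
\end{equation}
The point of the next lemma is that one constant serves all such pairs.

\begin{lem}\label{lem_est}
There is $K>0$ such that for all admissible $(p,q)$, all $\eps\in(0,1)$ and all $T>0$,
\begin{equation}\label{est}
 \iT Q_{\se}(\Aeps,\Beps)+q\iT\ue^{p+1}\ve^{q-1}\le K(1+T),
\end{equation}
where both integrands are nonnegative. For each admissible pair, $(\We)$, $(\Aeps)$ and $(\Beps)$ are bounded in
$L^2(\Omega_T)$, and
\begin{equation}\label{grad}
 \iT|\na\ue^{\frac p2}|^2\le\frac{K(1+T)}{\alpha(\chi)\,(c_0e^{-T})^q}.
\end{equation}
\end{lem}

\begin{proof}
From \eqref{abc} and \eqref{adm} we see that on $[0,\chi]$ we have $\alpha\ge\alpha(\chi)>0$ and $\beta\ge\beta(0)>0$,
and that $\gamma$ is bounded. In particular, $Q_{\se}\ge0$. As \eqref{adm} forces $p+q<1$, we also have
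\begin{equation}\label{dom}
 \We^2\le\max\{1,\ue,\ve\}\le1+\ue+\ve.
\end{equation}
By Lemma \ref{lem_approx}, the number $K:=\sup_{\eps,t}\io(1+\ue+\ve)$ is finite, and it does not involve $(p,q)$.
Integrating \eqref{id} over $\Omega\times(\tau,T)$ and letting $\tau\searrow0$, we bound the left-hand side of
\eqref{est} by
\[
 \io\We^2(\cdot,T)+q\iT\We^2\le K(1+T).
\]
The other claims follow from \eqref{est}, \eqref{dom}, the above bounds for $\alpha$, $\beta$ and $\gamma$, and the
inequality $\ve\ge c_0e^{-T}$ in $\Omega_T$.
\end{proof}

\section{Equi-integrability of $\ue$}\label{s5}
The hypothesis \eqref{chi} enters only through the following lemma, which prevents mass from being lost in the limit.

\begin{lem}\label{lem_ui}
If \eqref{chi} holds, then there is $\rho>1$ such that $(\ue)$ is bounded in $L^\rho(\Omega_T)$ for each $T>0$.
\end{lem}

\begin{proof}
We first find $\kappa\in(1,\frac n{n-2})$ and an admissible pair with $q=1-\kappa p$. For pairs of this form,
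\eqref{adm} reads
\[
 4q(\kappa-1)>(1-p)^2\chi^2.
\]
If $n\le3$, then \eqref{chi} allows us to take $\kappa\in(1+\frac{\chi^2}4,\frac n{n-2})$, and every sufficiently small
$p>0$ will do. If $n\ge4$, we take $\kappa\in(\max\{1,\chi\},\frac n{n-2})\subset(1,2)$ and $p:=\frac2\kappa-1$. Then
$q=\kappa-1$ and $1-p=\frac{2(\kappa-1)}\kappa$, so that the condition reduces to $\kappa>\chi$.

Now fix $r\in(\kappa,\frac n{n-2})$, and let $\lambda:=\frac r{r+\kappa p}$ and
$\rho:=(p+1)\lambda=\frac{r+rp}{r+\kappa p}>1$. Since $(q-1)\lambda+r(1-\lambda)=0$, we have
\[
 \ue^\rho=\big(\ue^{p+1}\ve^{q-1}\big)^\lambda\big(\ve^r\big)^{1-\lambda}\le\ue^{p+1}\ve^{q-1}+\ve^r,
\]
and the claim results from \eqref{est} and \eqref{vbound}.
\end{proof}

\section{Passing to the limit. Proof of Theorem \ref{main}}\label{s6}
From now on we assume \eqref{chi}. The time regularity needed for compactness is already contained in \eqref{id}.

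\begin{lem}\label{lem_limit}
There are a sequence $\eps_j\searrow0$ and functions $u\ge0$ and $v\ge c_0e^{-t}$ on $\Omega\times(0,\infty)$ such that
for all $T>0$,
\begin{equation}\label{conv}
 \ue\to u\quad\text{and}\quad\ve\to v\qquad\text{a.e.\ and in }L^1(\Omega_T)\qquad\text{as }\eps=\eps_j\searrow0.
\end{equation}
Furthermore, $v\in L^1_{loc}([0,\infty);W^{1,1}(\Omega))$, and \eqref{mass} and \eqref{weakv} hold.
\end{lem}

\begin{proof}
Fix one admissible pair. Both $z_\eps:=\ve$ and $z_\eps:=\We^2$ solve an equation of the form
$\partial_tz_\eps=\na\cdot G_\eps+g_\eps$, with $z_\eps$, $\na z_\eps$, $G_\eps$ and $g_\eps$ bounded in $L^1(\Omega_T)$.
For $\ve$, this is clear from Lemma \ref{lem_approx}. For $\We^2$, it follows from \eqref{id} and Lemma \ref{lem_est},
since $|\na\We^2|+|F_\eps|\le C\We(|\Aeps|+|\Beps|)$.

Thus $(z_\eps)$ is bounded in $L^1((0,T);W^{1,1}(\Omega))$, and $(\partial_tz_\eps)$ is bounded in
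$L^1((0,T);(W_0^{1,\infty}(\Omega))^\star)$. By the Aubin-Lions lemma (\cite[Corollary 4]{simon}), these two bounds imply
relative compactness in $L^1(\Omega_T)$. Along a diagonal sequence, $\ve$ and $\We^2$ hence have finite limits a.e.\ in
$\Omega\times(0,\infty)$. Since $\ve\ge c_0e^{-t}$, so does $\ue=(\We^2\ve^{-q})^{1/p}$. Lemma \ref{lem_ui} and Vitali's
theorem complete the proof of \eqref{conv}, and \eqref{mass} then follows from \eqref{basic}.

By \eqref{vbound}, also $\na\ve\wto\na v$ in $L^s(\Omega_T)$ for $s\in(1,\frac n{n-1})$. We can therefore pass to the
limit in the weak form of the linear equation for $\ve$ and obtain \eqref{weakv}.
\end{proof}

All limits in $\eps$ below are taken along this sequence. To identify weak limits of products, we use a well-known
principle for functions on $\Omega_T$:
\begin{equation}\label{P}
 f_j\to f\text{ a.e.},\quad g_j\wto g\text{ in }L^1,\quad(f_jg_j)\text{ bounded in }L^2
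 \qquad\Longrightarrow\qquad f_jg_j\wto fg\text{ in }L^2.
\end{equation}
Indeed, any weak accumulation point of $(f_jg_j)$ agrees with $fg$ on each set on which $f$ is bounded and $f_j\to f$
uniformly, and by Egorov's theorem such sets exhaust $\Omega_T$ up to a null set.

\begin{lem}\label{lem_weak}
For every admissible pair and each $T>0$, we have $\na v^{\frac q2}\in L^1(\Omega_T)$ and
\begin{equation}\label{wconv}
 \We\to W,\qquad\na\ue^{\frac p2}\wto\na u^{\frac p2},\qquad\Aeps\wto A,\qquad\Beps\wto B\qquad\text{in }L^2(\Omega_T).
\end{equation}
In particular, $W\in L^2((0,T);W^{1,2}(\Omega))$ with $\na W=A+B$.
\end{lem}

\begin{proof}
The squares of $\ue^{\frac p2}$, $\ve^{\frac q2}$ and $\We$ are bounded by $1+\ue+\ve$. By \eqref{conv} and Vitali's
theorem, these three functions thus converge in $L^2(\Omega_T)$. According to \eqref{grad}, $\na\ue^{\frac p2}$ is bounded
in $L^2(\Omega_T)$, and by Lemma \ref{lem_approx}, $\na\ve^{\frac q2}=\frac q2\ve^{\frac q2-1}\na\ve$ is bounded in
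$L^s(\Omega_T)$ for some $s>1$. Hence they converge weakly in these spaces to $\na u^{\frac p2}$ and $\na v^{\frac q2}$.
The statements on $\Aeps$ and $\Beps$ now follow from \eqref{P} and Lemma \ref{lem_est}.
\end{proof}

Since the exponents are still at our disposal, we may let the first of them tend to zero. This yields both positivity
requirements on $u$.

\begin{lem}\label{lem_pos}
We have $u>0$ a.e.\ in $\Omega\times(0,\infty)$. For every admissible pair, $\tr W>0$ a.e.\ on $\pO\times(0,\infty)$.
\end{lem}

\begin{proof}
Fix $T>0$. For the pair $(\delta,\frac12)$, the coefficient $\alpha(\chi)$ equals
\[
 \frac{4\big(1-2\delta-\delta(1-\delta)^2\chi^2\big)}{\delta(1+2\delta\chi)},
\]
which tends to $+\infty$ as $\delta\searrow0$. This pair therefore is admissible for small $\delta$, and \eqref{grad} and
\eqref{wconv} show that
\[
 \na u^{\frac\delta2}\to0\quad\text{in }L^2(\Omega_T)\qquad\text{as }\delta\searrow0.
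\]
As $u^\delta\le1+u$, dominated convergence gives $u^{\frac\delta2}\to z:={\bf 1}_{\{u>0\}}$ in $L^2(\Omega_T)$. Hence
$\na z=0$. Since $\Omega$ is connected, for a.e.\ $t\in(0,T)$ we have either $z(\cdot,t)\equiv0$ or $z(\cdot,t)\equiv1$,
and \eqref{mass} excludes the former. This proves the first claim.

It also shows that $u^{\frac\delta2}\to1$ in $L^2((0,T);W^{1,2}(\Omega))$, whence $\tr u^{\frac\delta2}\to1$ in
$L^2(\pO\times(0,T))$. Given an admissible pair $(p,q)$ and small $\delta<p$, the function
$\Phi_\delta(y):=(c_0e^{-T})^{\frac q2}\min\{|y|,1\}^{\frac p\delta}$ is Lipschitz on $\R$, and
$W\ge\Phi_\delta(u^{\frac\delta2})$ in $\Omega_T$. The trace operator preserves order and commutes with Lipschitz
functions, so that $\tr W\ge\Phi_\delta(\tr u^{\frac\delta2})$. On the set $N\subset\pO\times(0,T)$ where $\tr W\le0$,
we thus have $\tr u^{\frac\delta2}=0$ a.e. Consequently,
\[
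 |N|\le\int_0^T\!\!\int_{\pO}\big|\tr u^{\frac\delta2}-1\big|^2\to0\qquad\text{as }\delta\searrow0.\qedhere
\]
\end{proof}

What remains is a matter of lower semicontinuity.

\begin{lem}\label{lem_super}
For every admissible pair, $(u,v)$ is a global weak $(p,q)$-supersolution.
\end{lem}

\begin{proof}
By \eqref{est} and Fatou's lemma, $u^{p+1}v^{q-1}\in L^1(\Omega_T)$ for all $T>0$. The other parts of (i) and (ii) in
Definition \ref{def_super} are contained in Lemmata \ref{lem_limit}--\ref{lem_pos}. Let $\varphi$ be as in (iii), with
support in $\bom\times[0,T)$. We write
\[
 F_\eps=\Big(1-\frac{p\chi}q\Big)\na\We^2+\frac{2p\chi}q\We\Aeps+\frac{2p}q(\chi-\se)\We\Beps
\]
and test \eqref{id} by $\varphi$. This is possible down to $t=0$ by Lemma \ref{lem_est} and the continuity of $\We$,
and gives
\begin{align}
 -\iT\We^2\varphi_t-\io u_0^pv_0^q\varphi(\cdot,0)
 &=\iT\Big\{Q_{\se}(\Aeps,\Beps)+q\ue^{p+1}\ve^{q-1}-q\We^2\Big\}\varphi\nonumber\\
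 &\quad+\Big(1-\frac{p\chi}q\Big)\iT\We^2\Delta\varphi-\frac{2p\chi}q\iT\We\Aeps\cdot\na\varphi\nonumber\\
 &\quad-\frac{2p}q\iT(\chi-\se)\We\Beps\cdot\na\varphi.\label{tested}
\end{align}
By \eqref{wconv}, the terms containing $\We^2$ or $\We\Aeps$ converge to their counterparts in \eqref{super}. By
\eqref{conv}, $\eps\ue\to0$ and hence $\se\to\chi$ a.e. Thus $(\chi-\se)\We\to0$ in $L^2(\Omega_T)$, so that the last
integral vanishes in the limit. Moreover, \eqref{P} shows that in $L^2(\Omega_T)$,
\[
 \sqrt{\alpha(\se)\varphi}\,\Aeps\wto\sqrt{\alpha(\chi)\varphi}\,A\qquad\text{and}\qquad
 \sqrt{\beta(\se)\varphi}\,\big(\Beps-\gamma(\se)\Aeps\big)\wto\sqrt{\beta(\chi)\varphi}\,\big(B-\gamma(\chi)A\big).
\]
Weak lower semicontinuity of the norm and Fatou's lemma therefore yield
\[
 \liminf_{\eps=\eps_j\searrow0}\iT\Big\{Q_{\se}(\Aeps,\Beps)+q\ue^{p+1}\ve^{q-1}\Big\}\varphi
 \ge\iT\Big\{Q_\chi(A,B)+qu^{p+1}v^{q-1}\Big\}\varphi,
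\]
and \eqref{super} follows from \eqref{tested}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The pair $(u,v)$ from Lemma \ref{lem_limit} has the integrability required in Definition \ref{def_sol} and satisfies
\eqref{mass} and \eqref{weakv}. By Lemma \ref{lem_super}, it is a global weak $(p,q)$-supersolution for every admissible
pair, for instance for $(\delta,\frac12)$ with small $\delta>0$.
\end{proof}

\end{document}
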